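\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
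\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Weil--Petersson volumes of Calabi--Yau hypersurfaces]{Weil--Petersson volume and degree of the GIT quotient in moduli spaces of Calabi--Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas and Lu proposed that the Weil--Petersson volume of the moduli space of Calabi--Yau hypersurfaces of degree $d$ in $\PP^{d-1}$ equals the volume of the symplectic quotient of the space of polynomials. We show that this fails for every $d\geq4$, in particular for quintic threefolds, but that it holds with a relative error exponentially small in $d$. This gives an explicit asymptotic formula for the Weil--Petersson volume. We also show that a Weil--Petersson random hypersurface has an equation exponentially close to a Gaussian random polynomial.
\end{abstract}

\maketitle

\section{Introduction}
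Let $d\geq 4$ and let $\M_d$ be the moduli space of smooth hypersurfaces of degree $d$ in $\PP^{d-1}$. These are Calabi--Yau manifolds of dimension $d-2$, and $\M_d$ has dimension $h=\binom{2d-1}{d}-d^2$. By a theorem of G.~Tian~\cite{Tian}, the Weil--Petersson form $\omega$ of $\M_d$ can be normalized to be the Chern form of the Hodge line bundle. Z.~Lu and X.~Sun~\cite{LuSun}, and A.~Todorov~\cite{Tod}, proved that $\int_{\M_d}\omega^h$ is finite and rational. Such volumes govern the asymptotic number of attractor points and enter the count of flux vacua~\cite{DD}. They have been computed for locally symmetric moduli spaces, including $\M_4$, by means of Siegel's formula (see~\cite{GHS,Moore,CMP}). As far as we know, neither the value of $\int_{\M_d}\omega^h$ for any $d\geq5$ nor its order of magnitude in $d$ has been determined.

In 2005, M.~Douglas and Z.~Lu~\cite[end of Sec.~2.1]{DL} proposed a way to compute it, which they spelled out for the quintic. The space $\M_d$ carries a second K\"ahler form $\theta$, the symplectic reduction of the Fubini--Study form on the projective space of polynomials. The integral $\int\theta^h$ is the degree of the GIT quotient. They suggested that $\omega-\theta$ is exact with singularities too weak to produce a boundary term, so that $\omega$ and $\theta$ have the same volume. Our first result is that a boundary term is always present.

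\begin{Theorem}\label{thm:strict}
For every $d\geq4$ we have $\int_{\M_d}\omega^h<\int_{\M_d}\theta^h$.
\end{Theorem}

Our main result is that the proposal is nevertheless asymptotically correct.

\begin{Theorem}\label{thm:main}
There is a constant $c>0$ such that both $\int_{\M_d}\omega^h$ and $\int_{\M_d}\theta^h$ are equal to $\bigl(1+O(e^{-cd})\bigr)\,v_d$, where
\begin{equation}\label{eq:vd}
v_d:=\frac{\sqrt d\;\,1!\,2!\cdots(d-1)!}{(2\pi)^{(d-1)/2}}\,\binom{2d}{d-1}^{-(d^2-1)/2}.
\end{equation}
\end{Theorem}

The Riemannian volume is $\pi^h/h!$ times $\int\omega^h$. The last factor is often taken to be of order one, an assumption questioned by M.~Cheng, G.~Moore and N.~Paquette~\cite{CMP}. Theorem~\ref{thm:main} shows that for hypersurfaces it is $2^{-d^3+O(d^2\log d)}$. The theorem is a counterpart of the large genus asymptotics of M.~Mirzakhani and P.~Zograf~\cite{MZ} for moduli of curves.

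The proof also locates the volume. Let $V$ be the space of forms of degree $d$ in $d$ variables, with the $L^2$ norm of the uniform probability measure on the unit sphere. Let $\gamma$ be the Gaussian (Kostlan) measure on $V$ with $\EE\|f\|^2=1$. A smooth hypersurface has a {\em balanced} equation, that is, one of norm $1$ on which the moment map vanishes. This equation is unique up to $\U(d)$.

\begin{Theorem}\label{thm:coupling}
Choose a point of $\M_d$ according to the normalized Weil--Petersson volume, and choose a balanced equation $f$ of it uniformly. Then $f$ can be coupled with a polynomial $f_0$ of law $\gamma$ so that $\|f-f_0\|\leq(4/5)^d$ with probability $1-O(e^{-cd})$.
\end{Theorem}

Let us compare with situations in which no mass is lost. For weighted points on $\PP^1$, the volume of the analogous metric was computed by C.~McMullen~\cite{McM}. V.~Koziarz and D.-M.~Nguyen~\cite{KN} identified it with an intersection number, by showing that the Hodge norm extends continuously to a compactification and applying Bedford--Taylor theory. S.~Tambasco~\cite{Tam} computed the volumes of some Fano K-moduli spaces which are GIT quotients. In our case the Hodge norm has poles on the GIT quotient. This reflects the indeterminacy of the period map, studied by J.~Shah~\cite{Shah} for quartic surfaces and by S.~G.~Park~\cite{Park} for hypersurfaces in general, and it leads quickly to Theorem~\ref{thm:strict}. The difficulty in Theorem~\ref{thm:main} is to bound the lost mass without a description of the poles. We use the Bedford--Taylor argument of~\cite{KN} only on a small open set, where we can estimate the Hodge norm precisely, and we show that this set carries almost all the volume.

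\begin{Remark}
The constant $c$ that we obtain is very small, and Theorem~\ref{thm:main} gives no numerical information for small $d$. In particular we do not determine the volume for quintic threefolds. For them we prove the bound $\int_{\M_5}\omega^{101}<1.3\cdot10^{-24}$.
\end{Remark}

\subsection*{Outline}
\begin{enumerate}
\item In Section~\ref{sec:background} we write $\omega=\theta+dd^c\psi$, where $e^{-\psi}$ is proportional to the density at $0$ of the values of $f$ on the sphere. We also express $\int\theta^h$ as a Gaussian integral.
\item Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:strict} and of the upper bound in Theorem~\ref{thm:main}.
\item In Section~\ref{sec:typical} we mollify the density and remove the contribution of the low spherical harmonics of $|f|^2$. What is left is a smooth function $R$, whose Hessian at a Gaussian polynomial is exponentially small.
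\item In Section~\ref{sec:hodge} we show that, near such a polynomial, $\psi$ is very close to $-R-Q$, where $Q$ is the contribution of the low harmonics. The main tool is H\"ormander's estimate on the hypersurface.
\item In Section~\ref{sec:proof} we transport $\theta$ to $\theta-dd^cR$ by Moser's method. We then pass to $\omega$ by the comparison principle, and obtain Theorems~\ref{thm:main} and~\ref{thm:coupling}.
\item The appendix treats the quintic.
\end{enumerate}

\section{Background on the Hodge norm and the symplectic quotient}\label{sec:background}
Set $m=d-1$, $\kappa=d^2-1$ and $N=\dim V=\binom{2d-1}{d}$. Let $\sigma$ be the uniform probability measure on the unit sphere $\Sph\subset\C^d$. Integrals over $\Sph$ and the norms $\|\cdot\|_s$ refer to $\sigma$, and $\|\cdot\|=\|\cdot\|_2$. For an operator, $\|\cdot\|$ is the operator norm. Functions on $\PP^m$ are viewed as functions on $\Sph$. We write $\partial f=(\partial_1f,\dots,\partial_df)$ and $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

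\subsection{The Hodge norm}
We call $f\in V$ {\em smooth} if it defines a smooth hypersurface $X_f$. For such $f$ set
$$
\nu_f:=\lim_{t\to0^+}t^{-1}\mathbf 1_{\{|f|^2<t\}}\,\sigma,\qquad A(f):=\int_{X_f}d\nu_f .
$$
In an affine chart, $\sigma$ has density proportional to $(1+|z|^2)^{-d}$, and $|f|^2=|f(1,z)|^2(1+|z|^2)^{-d}$. The two weights cancel. Hence $\nu_f$ is a constant, depending only on $d$, times the volume form of the holomorphic form $dz/df$. So $A$ is $\SL_d$-invariant and $\omega$ pulls back to $-dd^c\log A$. By the coarea formula, $\nu_f=m|\partial f|^{-2}\omega_{FS}^{m-1}$ on $X_f$. In particular $A$ is bounded below by a positive constant on $\{\|f\|=1\}$.

\subsection{The symplectic quotient}
We refer to~\cite{MFK} for the following facts. Let $\pf$ be the space of traceless Hermitian $d\times d$ matrices, with $|\xi|^2=\tr\xi^2$. It acts on $V$ by Hermitian operators $\xi_V$ of norm at most $d|\xi|$, and
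$$
\tr\xi_V^2=I|\xi|^2,\qquad I:=\binom{2d}{d-1}.
$$
The moment map $\mu:V\to\pf$ is given by $\tr(\mu(f)\xi)=\langle\xi f,f\rangle$. Let $\bar Z=\{\|f\|=1,\ \mu(f)=0\}$, and let $Z\subset\bar Z$ consist of the points with finite stabilizer. By the Kempf--Ness theorem, $\bar\Qc=\bar Z/\U(d)$ is the GIT quotient and $\Qc=Z/\U(d)$ is its stable part. The space $\M_d$ is the complement of the discriminant in $\Qc$.

The projection $Z\to\Qc$ is a Riemannian submersion onto a K\"ahler orbifold. Its horizontal space at $f$ is the complex subspace $(\mathfrak{gl}_d\cdot f)^\perp$. The form $\theta$ is the one whose pullback to $Z$ is $dd^c\log\|f\|^2$. We identify invariant sets and functions on $Z$ with sets and functions on $\Qc$, and write $\theta_a=\theta+dd^ca$. Then
$$
\omega=\theta_\psi\ \text{ on }\M_d,\qquad \psi:=-\log A|_Z,
$$
and $\psi$ is bounded above.

The measure $\gamma$ has density $(N/\pi)^Ne^{-N\|f\|^2}$. Let $\gamma_0$ be the measure on the cone $\R_{>0}Z$ obtained by disintegrating $\gamma$ along $\mu$ with respect to Lebesgue measure on $\pf$. For the metric $\tr\xi^2$ we have
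$$
\vol\PU(d)=\frac{(2\pi)^{(d^2+d-2)/2}}{\sqrt d\;1!\cdots(d-1)!},\qquad\text{so that}\qquad v_d=\frac{(2\pi/I)^{\kappa/2}}{\vol\PU(d)}.
$$

\begin{Lemma}\label{lm:gauss}
For every invariant Borel set $E\subset Z$,
$$\gamma_0(\R_{>0}E)=(N/2\pi)^\kappa\,\vol\PU(d)\int_E\theta^h.$$
\end{Lemma}
\begin{proof}
Let $(\xi_a)$ be an orthonormal basis of $\pf$, and let $g(f)=\det(\re\langle\xi_af,\xi_bf\rangle)^{1/2}$. At $f\in Z$ the Jacobian of $\mu$ is $2^\kappa g(f)$. A general hypersurface has no nontrivial projective automorphism, so a general orbit has volume $2\pi g(f)\vol\PU(d)$. The Riemannian volume form of $\Qc$ is $\pi^h\theta^h/h!$. Polar coordinates give
$$
\gamma_0(\R_{>0}E)=\Bigl(\frac N\pi\Bigr)^N\int_0^\infty e^{-Nr^2}r^{2N-2\kappa-1}dr\cdot\frac{2\pi\vol\PU(d)}{2^\kappa}\cdot\frac{\pi^h}{h!}\int_E\theta^h .
$$
The radial integral equals $h!/(2N^{h+1})$.
\end{proof}

\subsection{Two facts from pluripotential theory}\label{sec:BT}
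We use the following results of Bedford and Taylor~\cite{BT1,BT2}. They rest on local statements and on Stokes' formula, so they hold on any open subset $U$ of the orbifold $\Qc$.

First, a bounded $\theta$-psh function on $U\cap\M_d$ extends by upper limits to a $\theta$-psh function $a$ on $U$, and $\theta_a^h$ does not charge the discriminant. Second, if $a$ and $b$ are locally bounded $\theta$-psh functions on $U$ and $\{a<b\}$ is relatively compact in $U$, then
\begin{equation}\label{eq:comparison}
\int_{\{a<b\}}\theta_b^h\leq\int_{\{a<b\}}\theta_a^h .
\end{equation}

\section{Upper bounds for the volume}\label{sec:upper}
\subsection{Proof of Theorem~\ref{thm:strict}}
Let $\rho$ be the restriction to $Z$ of $\log|\mathrm{Disc}|^2/\deg\mathrm{Disc}$. Then $\theta_\rho=0$ on $\M_d$, and the sets $\{\rho\geq-k\}$ are compact in $\M_d$.

\begin{Lemma}\label{lm:monotone}
Let $a,b$ be smooth $\theta$-psh functions on $\M_d$. Assume that $a\leq b+C$ and $b\geq t\rho-C$ for some constants $C$ and $t<1$. Then $\int_{\M_d}\theta_a^h\leq\int_{\M_d}\theta_b^h$.
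\end{Lemma}
\begin{proof}
For $0<s<1$ put $a_s=(1-s)a+s\rho$. Then $a_s-b\leq s(1-t)\rho+C$. So the sets $\{b-k<a_s\}$ are relatively compact, and they exhaust $\M_d$. By~\eqref{eq:comparison} we get $(1-s)^h\int\theta_a^h\leq\int\theta_b^h$. Now let $s\to0$.
\end{proof}

Let $f_*$ be a multiple of norm one of
$$
(x_1^2+\dots+x_d^2)^{d/2}\quad(d\text{ even}),\qquad x_d\,(x_1^2+\dots+x_{d-1}^2)^{(d-1)/2}\quad(d\text{ odd}).
$$
If $d$ is even, $\mu(f_*)$ is $\mathrm O(d)$-invariant, hence zero. If $d$ is odd, $\mu(f_*)$ is $\mathrm O(d-1)$-invariant, hence a multiple of $\mathrm{diag}(1,\dots,1,1-d)$. This matrix annihilates $f_*$, so again $\mu(f_*)=0$. Thus $f_*\in\bar Z$.

Near a general point of its multiple component, $f_*=y^k$ in suitable local coordinates $(y,z)$, with $k\geq2$. Let $f$ be smooth, with $s=\|f-f_*\|$ small. For every $z$ in a fixed polydisc, $f(\cdot,z)$ has a root $y=O(s^{1/k})$, and $\partial_yf=O(s^{1/2})$ at this root. Integrating $|\partial_yf|^{-2}$ in $z$, we see that $sA(f)$ is bounded below. Therefore
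$$
\psi\leq\log\dist(\,\cdot\,,\U(d)f_*)+C .
$$

Embed $\bar\Qc$ in projective space by a basis $F_0,\dots,F_l$ of the invariants of a sufficiently divisible degree $e$. We may assume that $F_1,\dots,F_l$ vanish at $f_*$ and that $F_1$ is a power of the discriminant. Put
$$
\psi_0=\frac1e\log\sum_{j\geq0}|F_j|^2,\qquad \psi_1=\frac1e\log\sum_{j\geq1}|F_j|^2 .
$$
On $\bar Z$, the function $\psi_0$ is bounded, $\psi_1\geq\rho$, and $\sum_{j\geq1}|F_j|^2$ vanishes only on $\U(d)f_*$. By the \L ojasiewicz inequality there is $t\in(0,1)$ with $\psi\leq(1-t)\psi_0+t\psi_1+C$. Lemma~\ref{lm:monotone} then gives
$$
\int_{\M_d}\omega^h\leq\int_{\M_d}\bigl((1-t)\theta_{\psi_0}+t\theta_{\psi_1}\bigr)^h,\qquad
\int_{\M_d}\theta^h=\int_{\M_d}\theta_{\psi_0}^h=\frac{\deg\bar\Qc}{e^h}.
$$
By Crofton's formula, $e^h\int\theta_{\psi_0}^{h-j}\theta_{\psi_1}^j$ is the number of points of $\M_d$ on $h$ general hyperplanes, $j$ of which are required to pass through $[f_*]$. This number is at most $\deg\bar\Qc$. For $j=h$ it is strictly smaller, since $[f_*]\notin\M_d$ is one of the intersection points. The theorem follows.\qed

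\subsection{An upper bound for the degree}
\begin{Proposition}\label{prop:upper}
Assume that $\tr\xi_V^4\leq bI|\xi|^4$ for all $\xi\in\pf$, and that $I/b>\kappa$. Then
$$
\int_{\M_d}\theta^h\leq\frac{(\pi/b)^{\kappa/2}}{\vol\PU(d)}\cdot\frac{\Gamma\bigl(\frac I{2b}-\frac\kappa2\bigr)}{\Gamma\bigl(\frac I{2b}\bigr)} .
$$
In particular $\int_{\M_d}\theta^h\leq\bigl(1+O(d^6/I)\bigr)v_d$.
\end{Proposition}
\begin{proof}
Under $\gamma$, the characteristic function of $\mu$ is $\det(1-i\xi_V/N)^{-1}$. The mass of $\gamma_0$ is at most the supremum of the density of $\mu$. So Fourier inversion and Lemma~\ref{lm:gauss} give
$$
\vol\PU(d)\int\theta^h\leq\int_\pf|\det(1-i\xi_V)|^{-1}d\xi .
$$
Let $w_j$ be the eigenvalues of $\xi_V$. The function $x^{-1}\log(1+x)$ is convex and decreasing. Jensen's inequality with weights $w_j^2$ yields $\sum\log(1+w_j^2)\geq\frac Ib\log(1+b|\xi|^2)$. Integrating $(1+b|\xi|^2)^{-I/2b}$ gives the first assertion. For the second, take $b=d^2$.
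\end{proof}

\section{Typical polynomials}\label{sec:typical}
\subsection{Conventions}
We fix a small $\eps>0$, independent of $d$, and assume $d$ large in terms of $\eps$. We use two pieces of notation.
\begin{itemize}
\item $X\lesssim Y$ means $X\leq e^{\eps'd}Y$, where $\eps'$ depends only on $\eps$ and tends to $0$ with $\eps$.
\item $\oo(Y)$ denotes a quantity of norm at most $e^{-cd}Y$, for some $c=c(\eps)>0$.
\end{itemize}
Only finitely many estimates occur. We can therefore choose $\eps$ so small that each bound $X\lesssim a^dY$ below, with $a<1$ an absolute constant, implies $X=\oo(Y)$. By Markov's inequality, a bound $\EE X\lesssim Y$ gives $X\lesssim Y$ with probability $1-\oo(1)$, and likewise for $\oo(Y)$. We set
$$
J=\lfloor\eps d\rfloor,\qquad\tau=e^{-\eps d},\qquad q=\lceil3/\eps\rceil,\qquad\alpha=(16/27)^{d/2},\qquad\delta=0.7^d .
$$
Thus $\tau^q\leq e^{-3d}$, $\delta\leq\alpha$ and $\alpha^2=\oo(\delta)$.

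\subsection{Kernels and harmonics}
The orthogonal projection $P:L^2(\sigma)\to V$ has kernel $NK$, where $K(x,y)=\langle x,y\rangle^d$. Under $\gamma$, the values $f(x)$ are standard complex Gaussians with covariance $K$. For fixed $s>0$,
\begin{equation}\label{eq:Ns}
\int|K(x,y)|^{2s}d\sigma(y)=\frac1{N_s},\qquad N_s:=\binom{sd+m}{m}=n_s^{d+o(d)},\qquad n_s:=\frac{(s+1)^{s+1}}{s^s}.
\end{equation}
In particular $N/N_2\lesssim\alpha^2$. By a theorem of Lieb and Solovej~\cite{LS}, powers of linear forms maximize the integral of any convex function of $|g|^2$ among unit vectors $g\in V$. Hence
\begin{equation}\label{eq:LS}
\int|g|^{2s}\leq\frac{N^s}{N_s}\|g\|^{2s}\qquad(g\in V,\ s\geq1).
\end{equation}

Let $L^2(\PP^m,\R)=\bigoplus_j\Hc_j$ be the decomposition into spherical harmonics of bidegree $(j,j)$, and let $T_ag=P(ag)$ for $g\in V$. The eigenvalues of the kernel $N|K|^2$ are classical (see~\cite{Zhang}): for $a\in\Hc_j$ and any $b$,
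\begin{equation}\label{eq:beta}
\frac1N\tr(T_aT_b)=\beta_j\int ab,\qquad\beta_j=\prod_{k=0}^{j-1}\frac{d-k}{2d+k}\leq2^{-j}.
\end{equation}
The operators $T_a$ with $a\in\Hc_1$ are exactly the operators $\xi_V$ with $\xi\in\pf$. Let $\Hc=\bigoplus_{j\leq J}\Hc_j$, and let $\Pi$ be the orthogonal projection on $\Hc$. Then $D:=\dim\Hc=\binom{m+J}{J}^2\lesssim1$, and $\|a\|_\infty\leq\sqrt D\|a\|$ for $a\in\Hc$.

\subsection{The function $R$}
Choose a real radial smooth function $\phi_0$, supported in the unit disc, with $\int_\C\phi_0=\pi$ and with vanishing moments of orders $1,\dots,q-1$. Put $\phi(z)=\tau^{-2}\phi_0(z/\tau)$. Its derivatives of order at most $20$ are $\lesssim1$.

We say that a function on $\C$ has {\em rank} at least $r$ if it is orthogonal, for the standard Gaussian measure, to the polynomials in $z,\bar z$ of degree less than $r$. Differentiation lowers the rank by at most one. Expanding $\phi$ in Laguerre polynomials, we get
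$$
\phi=c_0+c_1(1-|z|^2)+c_2\bigl(1-2|z|^2+\tfrac12|z|^4\bigr)+\phi_6 ,
$$
where $c_k=1+O(\tau^q)$ and $\phi_6$ has rank at least $6$. Define a $\U(d)$-invariant function on $V$ by
\begin{equation}\label{eq:R}
R(f):=\int\phi(f)-c_0-c_1(1-\|f\|^2)-c_2\bigl\|\Pi|f|^2-1\bigr\|^2 .
\end{equation}
Then $R=c_2R_4+R_6$, where
$$
R_4(f)=\frac12\int|f|^4-\bigl\|\Pi|f|^2\bigr\|^2,\qquad R_6(f)=\int\phi_6(f).
$$
We denote by $\nabla$ and $\nabla^2$ the gradient and Hessian on the real Euclidean space $V_\R$ underlying $V$, and we put
\begin{equation}\label{eq:p}
p(f):=\tfrac14\nabla R_4(f)=\tfrac12P(|f|^2f-2f)-T_{\Pi|f|^2-1}f .
\end{equation}

\begin{Proposition}\label{prop:typical}
There is an invariant Borel subset of $V$, of measure $1-\oo(1)$ for $\gamma$, whose elements $f_0$ satisfy the following estimates uniformly, with $p=p(f_0)$.
\begin{itemize}
\item[(T1)] $\|f_0\|_\infty\leq d^2$, $\ \|p\|_\infty\lesssim\alpha$, and $\sigma\{|\partial f_0|<1\}\leq e^{-3d}$.
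\item[(T2)] For all $a,b\in\Hc$ of norm one,
$$\Bigl|\langle T_af_0,T_bf_0\rangle-\frac1N\tr(T_aT_b)\Bigr|+|\langle p,T_af_0\rangle|+\Bigl|\int a\,(\phi(f_0)-c_0)\Bigr|\lesssim2^{-d}.$$
\item[(T3)] $\nabla^2R(f_0)=\oo(1)$, and the vectors $\nabla R(f_0)-4p$, $\ \nabla^2R(f_0)p$ and $\nabla^2R(f_0)(ip)$ are $\oo(\delta)$.
\end{itemize}
\end{Proposition}

We call these polynomials {\em typical}. The rest of this section proves the proposition. Throughout, $f$ has law $\gamma$. The reproducing property applied to $g^d$ gives
\begin{equation}\label{eq:sup}
\|g\|_\infty\leq\binom{d^2+m}{m}^{1/2d}\|g\|_{2d}\leq2d\,\|g\|_{2d}\qquad(g\in V).
\end{equation}
In particular $(\EE\|f\|_\infty^{2d})^{1/2d}\leq2d^{3/2}$.

\subsection{The quartic term}
Let $W$ be the symmetric $4$-linear form on $V_\R$ with $R_4(f)=W(f,f,f,f)$. Thus $p(f)=W(f,f,f,\cdot)$ and $\nabla^2R_4(f)=12W(f,f,\cdot,\cdot)$. The latter has norm $\lesssim\|f\|_\infty^2$. We view $W/N$ in two ways, as an operator $M$ on $V_\R^{\otimes2}$ and as an operator $M':V_\R^{\otimes3}\to V_\R$. Since $V_\R$ is irreducible under $\U(d)$, we have $\EE W(f,f,\cdot,\cdot)=e_0\,\mathrm{Id}$ for some $e_0\in\R$.

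\begin{Lemma}\label{lm:tensor}
We have $\|M\|=O(2^{-J})$, $\ \tr M^4\lesssim(16/9)^d$, $\ \|M'\|\lesssim\alpha$, and $|e_0|\lesssim1/N$.
\end{Lemma}
\begin{proof}
The form $W$ is the symmetrization of $\frac12(W_0-W_{13}-W_{14})$, where
$$
W_0=\int f_1f_2\bar f_3\bar f_4,\qquad W_{13}=\int\Pi(f_1\bar f_3)\Pi(f_2\bar f_4),\qquad W_{14}=\int\Pi(f_1\bar f_4)\Pi(f_2\bar f_3).
$$
So it suffices to estimate this combination for each of the three splittings of the variables into pairs.
\begin{itemize}
\item For $(12|34)$, the form $W_0$ is the Gram matrix of the multiplication map from $V\otimes V$ to forms of degree $2d$. By Schur's lemma it is a multiple of a projection of rank $N_2$. Its trace is $N^2$. Thus $W_0/N$ has the singular value $N/N_2$ with multiplicity $N_2$.
\item For $(13|24)$, by~\eqref{eq:beta}, $W_0/N$ has the singular values $\beta_j$ with multiplicities $\dim\Hc_j\leq\binom{m+j}{j}^2$. Subtracting $W_{13}/N$ removes those with $j\leq J$. The same holds for $(14|23)$ and $W_{14}$.
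\item For the two splittings other than $(13|24)$, the form $W_{13}$ is a sum of $D$ tensor products of two operators of norm at most $\sqrt D$. It therefore has norm at most $D^2$, and its rank is at most $N^2$. Likewise for $W_{14}$.
\end{itemize}
The bound on $\|M\|$ follows. Moreover
$$
\tr M^4\lesssim\frac{N^4}{N_2^3}+\sum_j16^{-j}\binom{m+j}{j}^2+\frac{D^8}{N^2}\lesssim\Bigl(\sum_j4^{-j}\binom{m+j}{j}\Bigr)^2=(4/3)^{2d}.
$$
The Hilbert--Schmidt norm does not depend on the splitting, and $(12|34)$ gives $\tr M^2\lesssim N^2/N_2$. By irreducibility $M'M'^*=\frac{\tr M^2}{2N}\mathrm{Id}$, whence $\|M'\|\lesssim\alpha$. Finally,
$$3e_0=\EE R_4=1-\EE\bigl\|\Pi|f|^2\bigr\|^2=-\frac1N\sum_{j\leq J}\beta_j\dim\Hc_j.\qedhere$$
\end{proof}

\begin{Lemma}\label{lm:quartic}
We have $\EE\|p(f)\|^2\lesssim\alpha^2$ and $\EE\|\nabla^2R_4(f)\|=O(d\,2^{-J})$. For $\zeta\in\{1,i\}$,
$$\EE\|\nabla^2R_4(f)(\zeta p(f))\|^2\lesssim(4/9)^d.$$
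\end{Lemma}
\begin{proof}
The covariance of $f$ in $V_\R$ is $\mathrm{Id}/2N$. In terms of Wick products~\cite{Jan},
$$W(f,f,\cdot,\cdot)={:}W(f,f,\cdot,\cdot){:}+e_0\mathrm{Id},\qquad p(f)={:}W(f,f,f,\cdot){:}+3e_0f.$$
Hence $\EE\|p(f)\|^2=O(\|M'\|^2+e_0^2)$, which is the first estimate.

For the last estimate, the terms containing $e_0$ contribute $\lesssim N^{-2}$. By the product formula, what remains is a combination of Wick polynomials of degrees $5$, $3$ and $1$. They come from the tensors $W\otimes_kW$, $k=1,2,3$, in which $k$ indices are contracted, with the isometry $\zeta$ inserted in one contraction. Their mean squares are $O(N^{-5}\|W\otimes_kW\|_{HS}^2)$. This is $O(\|M'\|^4)$ for $k=1,3$, and $O(\tr M^4/N)$ for $k=2$. Lemma~\ref{lm:tensor} gives the claim.

For the operator norm we iterate the noncommutative Khintchine inequality, following Haagerup and Pisier~\cite{HP} (see also~\cite{BLNH}). Let $f'$ be an independent copy of $f$. Since $W(f,f,\cdot,\cdot)-W(f',f',\cdot,\cdot)=W(f+f',f-f',\cdot,\cdot)$, Jensen's inequality gives
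$$\EE\|W(f,f,\cdot,\cdot)-e_0\mathrm{Id}\|\leq2\,\EE\|W(f,f',\cdot,\cdot)\|.$$
For independent standard Gaussians $g_a$ and $k\times l$ matrices $L_a$, one has
$$
\EE\Bigl\|\sum g_aL_a\Bigr\|\leq\sqrt{2\log(k+l)}\,\max\Bigl(\Bigl\|\sum L_aL_a^*\Bigr\|,\Bigl\|\sum L_a^*L_a\Bigr\|\Bigr)^{1/2}
$$
by~\cite[Thm.~4.1.1]{Tropp}. Applying this to $f$ and then to $f'$, we find $\EE\|W(f,f',\cdot,\cdot)\|=O(\log N)(\|M\|+\|M'\|)$.
\end{proof}

\subsection{The terms of higher order}
The next lemma is a variant of a moment bound of Taqqu~\cite{Taqqu}. For $x_1,\dots,x_4\in\Sph$, write $K_{ij}=K(x_i,x_j)$ and $k_i=\max_{j\neq i}|K_{ij}|$.

\begin{Lemma}\label{lm:four}
For $i=1,\dots,4$, let $a_i$ be a function of rank at least $r_i$, where $r_i\leq4$. Assume that its derivatives of order at most $16$ are $\lesssim(1+|z|)^4$. Then
$$\Bigl|\EE\prod_ia_i(f(x_i))\Bigr|\lesssim\prod_ik_i^{r_i/2}.$$
\end{Lemma}
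\begin{proof}
For $t\in[0,1]^4$, let $G(t)$ be the same expectation with the off-diagonal covariances replaced by $t_it_jK_{ij}$. This amounts to applying the Mehler operator with parameter $t_i$ to $a_i$. So $G$ vanishes to order $r_i$ on $\{t_i=0\}$, and
$$|G(1,1,1,1)|\leq\sup|\partial_1^{r_1}\cdots\partial_4^{r_4}G|.$$
Differentiating a Gaussian expectation with respect to the covariance of the $i$-th and $j$-th variables puts one derivative on $a_i$ and one on $a_j$. By the chain rule, $\partial_1^{r_1}\cdots\partial_4^{r_4}G$ is thus a sum of a bounded number of terms, each $\lesssim$ a product of factors $|K_{ij}|$ in which every index $i$ occurs at least $r_i$ times. Finally, $|K_{ij}|\leq(k_ik_j)^{1/2}$.
\end{proof}

\begin{Lemma}\label{lm:higher}
Let $p'=P(|f|^2f-2f)$ and $\zeta\in\{1,i\}$. Then
$$
\EE\|\nabla R_6(f)\|^2\lesssim(27/64)^d,\qquad\EE\|\nabla^2R_6(f)\|^4\lesssim0.98^d,\qquad\EE\|\nabla^2R_6(f)(\zeta p')\|^2\lesssim0.45^d .
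$$
\end{Lemma}
\begin{proof}
We have $\nabla R_6=2P(\partial_{\bar z}\phi_6(f))$, and $\partial_{\bar z}\phi_6$ has rank at least $5$. By Mehler's formula, $\EE\|\nabla R_6\|^2\lesssim N\iint|K|^6=N/N_3$. This is the first estimate.

Next, $\nabla^2R_6(f)g=P(a_1(f)g)+P(a_2(f)\bar g)$, where $a_1,a_2$ have rank at least $4$. We treat the two terms separately, in the same way. Give the edges of the complete graph on four vertices the weights $|K_{ij}|$, which are distinct almost everywhere. Let $w_1>w_2>w_3$ be the weights of a maximal spanning tree. They dominate, term by term, the ordered weights of any spanning tree. Moreover $k_i=w_1$ for two vertices, and $k_i\leq w_2$ for the two others. For each of the $16$ trees, a monomial in the weights of its edges can be integrated by~\eqref{eq:Ns}, removing one leaf at a time.

We bound the operator norm by the Schatten $4$-norm. The fourth power of the latter is $N^4$ times an integral over $\Sph^4$ of a cycle of four kernels and four functions of rank at least $4$. Any three edges of the cycle form a spanning tree, so the cycle is bounded by $w_1w_2w_3^2$. Lemma~\ref{lm:four} contributes $w_1^4w_2^4$. Therefore
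$$
\EE\|\nabla^2R_6\|^4\lesssim\frac{N^4}{N_{5/2}^2N_1}\lesssim\Bigl(\frac{64}{n_{5/2}^2}\Bigr)^d,\qquad n_{5/2}^2=\frac{7^7}{4\cdot5^5}>65.8 .
$$

Similarly, the last quantity of the lemma is controlled by $N^3$ times an integral of a path of three kernels and four functions of ranks at least $3,4,4,3$. The path is bounded by $w_1w_2w_3$, and Lemma~\ref{lm:four} contributes $w_1^4w_2^3$. This gives the bound $N^3/(N_{5/2}N_2N_{1/2})$, and $n_{5/2}n_2n_{1/2}>142.3>64/0.45$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:typical}}
All the conditions are $\U(d)$-invariant. We check that each holds with probability $1-\oo(1)$.

(T1) The bound on $\|f\|_\infty$ follows from~\eqref{eq:sup}. By invariance, $\EE|p(f)(x)|^2=\EE\|p(f)\|^2\lesssim\alpha^2$ for every $x$. As $p(f)(x)$ is cubic in $f$, hypercontractivity~\cite{Jan} and~\eqref{eq:sup} give $\EE\|p(f)\|_\infty\lesssim\alpha$. At $x=(1,0,\dots,0)$, the derivatives $\partial_2f,\dots,\partial_df$ are independent complex Gaussians of variance $d$. Hence $\EE\,\sigma\{|\partial f|<1\}\leq d^{-m}$.

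(T2) Since $D\lesssim1$, it is enough to let $a,b$ run over an orthonormal basis of $\Hc$. The first and third quantities have mean zero. The second has mean $O(|e_0|\,\|T_a\|)$. All three have gradient $\lesssim1+\|f\|_\infty^3$ as functions of $f$. By the Gaussian Poincar\'e inequality their variances are $\lesssim1/N$.

(T3) By (T2) with $b=1$, the last term of~\eqref{eq:p} has norm $\lesssim2^{-d}$. The assertions now follow from Lemmas~\ref{lm:quartic} and~\ref{lm:higher}, because $\delta^2=0.49^d$ and the numbers $4/9$, $27/64$ and $0.45$ are smaller than $0.49$.\qed

\section{The Hodge norm near a typical polynomial}\label{sec:hodge}
Fix a typical $f_0$ and put $p=p(f_0)$. We work in the convex open set
$$
B(f_0):=\{f=f_0+tp+r:\ 0\leq t\leq1,\ r\in V,\ \|r\|<2\delta\},
$$
on which $\|f-f_0\|\lesssim\alpha$. The aim of this section is the following estimate.

\begin{Proposition}\label{prop:hodge}
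If $f=f_0+tp+r\in B(f_0)\cap Z$ is smooth, then
$$
-4\beta_2\|r\|^2-\oo(\delta^2)\leq\psi(f)+R(f)\leq\oo(\delta^2).
$$
\end{Proposition}

\subsection{Stability of the estimates}
The perturbation $r$ can be large at some points, but only on a small set. Put $s=1.01$ and $\lambda=\delta^{2(s-1)}N^s/N_s$. The function $\log n_s$ is concave, with derivative $\log(1+1/s)$, so $n_s\geq4\cdot1.99^{s-1}$. Together with~\eqref{eq:LS} this gives
\begin{equation}\label{eq:spike}
\lambda\lesssim(1.96/1.99)^{d/100},\qquad\int|r|^{2s}\lesssim\lambda\delta^2 .
\end{equation}

\begin{Lemma}\label{lm:stable}
Let $f\in B(f_0)$.
\begin{itemize}
\item[a)] $\nabla^2R(f)=\oo(1)$, and the vectors $\nabla R(f)-4p$, $\ \nabla^2R(f)p$ and $\nabla^2R(f)(ip)$ are $\oo(\delta)$. Moreover $|R(f)|\lesssim\alpha^2$.
\item[b)] For $a,b\in\Hc$ of norm one, $|\langle T_af,T_bf\rangle-\frac1N\tr(T_aT_b)|\lesssim\alpha$ and $|\langle p,T_af\rangle|\lesssim\alpha^2$.
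\item[c)] Let $Q(f)$ be the squared norm of the projection of $|f|^2$ on $\Hc_2\oplus\dots\oplus\Hc_J$. Then $Q(f)\leq4\beta_2\|r\|^2+\oo(\delta^2)$.
\end{itemize}
\end{Lemma}
\begin{proof}
a) By~\eqref{eq:R}, the operator $\nabla^2R(f)-\nabla^2R(f_0)$ has the form $g\mapsto P(e_1g+e_2\bar g)+Lg$, where
$$|e_1|+|e_2|\lesssim\min(1,|f-f_0|),\qquad\|L\|\lesssim\alpha.$$
Since $\|p\|_\infty\lesssim\alpha$, it maps $p$ and $ip$ to vectors of norm $\lesssim\alpha^2$. To bound its norm, note that $\min(1,|f-f_0|)\leq|p|+|r|^{2(s-1)/s}$. For $\|g\|=1$, H\"older's inequality and~\eqref{eq:LS} give
$$
\int|r|^{2(s-1)/s}|g|^2\leq\bigl(\|r\|^{2(s-1)}N^s/N_s\bigr)^{1/s}\lesssim\lambda^{1/s}.
$$
So this symmetric operator is $\oo(1)$. With (T3), this proves the assertions on the Hessian. Integrating along the segment from $f_0$ to $f$ gives the assertion on $\nabla R$. Integrating once more gives the bound on $R$, since $|R(f_0)|\lesssim2^{-d}$ by (T2).

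b) This follows from (T2) and $\|f-f_0\|\lesssim\alpha$.

c) Let $a\in\Hc_2\oplus\dots\oplus\Hc_J$ have norm one. By (T2),
$$
\Bigl|\int a|f|^2-2\re\langle T_af_0,r\rangle\Bigr|\lesssim\alpha^2,\qquad\|T_af_0\|^2\leq\beta_2+\oo(1).
$$
Hence $Q(f)^{1/2}\leq2\beta_2^{1/2}\|r\|+\oo(\delta)$.
\end{proof}

\subsection{The regular part of the hypersurface}
For a homogeneous polynomial $g$ of degree at most $d$ and $x\in\Sph$, let $g^*(x)$ be the maximum of $|g|$ on the ball of $\C^d$ with centre $x$ and radius $d^{-3}$. We claim that $\|g^*\|_{2s}\leq e\|g\|_{2s}$. Indeed, Bernstein's inequality along one-parameter subgroups of $\U(d)$ gives $\|x_j\partial_kg\|_{2s}\leq d\|g\|_{2s}$. Hence $\|\partial_kg\|_{2s}\leq d^2\|g\|_{2s}$. Iterating this and summing the Taylor series of $g$ proves the claim.

Consider the set
$$
G:=\{x\in\Sph:\ |\partial f_0(x)|\geq1,\ r^*(x)\leq d^{-4}\}.
$$
By (T1) and~\eqref{eq:spike},
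\begin{equation}\label{eq:bad}
\sigma(\Sph\setminus G)+\tau^q\lesssim\lambda\delta^2 .
\end{equation}
On the ball of radius $d^{-3}$ about a point of $G$, we have $|f_0|\leq2d^2$ and $|f-f_0|\leq2d^{-4}$. Let $G'$ be the $d^{-9}$-neighbourhood of $G$. Cauchy's estimates show that $|\partial f|\geq1/2$ on $G'$, and that the derivatives of $f$ of any fixed order are bounded on $G'$ by a power of $d$.

Call a function on $\PP^m$ {\em tame} if it is smooth, supported in $G'$, and if its derivatives of any fixed order are bounded by a power of $d$.

\begin{Lemma}\label{lm:smoothing}
If $f\in B(f_0)$ is smooth and $\zeta$ is tame, then $\bigl|\int\zeta\,d\nu_f-\int\zeta\,\phi(f)\,d\sigma\bigr|\lesssim\tau^q$.
\end{Lemma}
\begin{proof}
At $x\in\Sph$, let $w$ be the component of $\overline{\partial f}$ orthogonal to $\C x$. By Euler's formula, $|w|^2=|\partial f|^2-d^2|f|^2$. So $|w|\geq1/3$ on $G'\cap\{|f|<d^{-2}\}$. There the fields $Y=w/|w|^2$ and $iY$ are tangent to $\Sph$, and $df(Y)=1$, $df(iY)=i$.

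Integrate by parts repeatedly along these fields. We find that the derivatives of order at most $q+2$ of the measure $f_*(\zeta\sigma)$ have total variation at most $d^C$ on the disc $\{|z|<d^{-2}\}$, where $C=C(\eps)$. By the Sobolev inequality, the density of this measure has $C^q$ norm at most $d^{C'}$ on $\{|z|\leq\tau\}$. Its value at $0$ is $\pi^{-1}\int\zeta\,d\nu_f$. Taylor's formula and the vanishing moments of $\phi$ finish the proof.
\end{proof}

\subsection{The remaining part of the hypersurface}
The complement of $G$ is small for $\sigma$. But $\nu_f$ blows up where $\partial f$ is small, so this set could still carry much of $A(f)$. We exclude this by using the triviality of the canonical bundle.

\begin{Lemma}\label{lm:hormander}
If $f\in B(f_0)$ is smooth, then $A(f)=\int\phi(f)+\oo(\delta^2)$.
\end{Lemma}
\begin{proof}
Write $\nu=\nu_f$. There is a tame function $\chi$ with $0\leq\chi\leq1$ and $\chi=1$ near $G$. To construct it, take the indicator function of the $\frac12d^{-9}$-neighbourhood of $G$ in $\R^{2d}$, convolve it with a product of one-dimensional bumps of width $d^{-11}$, and average over the circle.

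We apply Lemma~\ref{lm:smoothing} and~\eqref{eq:bad} to three tame functions. The first vanishes on $G$, and the second equals $1$ on $G$:
\begin{gather}
\int\bigl(\chi^2(1-\chi)^2+|d\chi|^2\bigr)d\nu\lesssim\lambda\delta^2,\label{eq:h1}\\
\Bigl|\int\bigl(1-(1-\chi)^2\bigr)d\nu-\int\phi(f)\Bigr|\lesssim\lambda\delta^2.\label{eq:h2}
\end{gather}
The third is $\chi^2|\ell|^2$, where $\ell$ is a linear form with $\|\ell\|=1$. Note that $|\ell|^2\leq d$ and $|\ell|^2\in\Hc$. Since $\|\phi(f)-\phi(f_0)\|\lesssim\alpha$, property (T2) gives $\int|\ell|^2\phi(f)=1+\oo(1)$, and likewise $\int\phi(f)=1+\oo(1)$. Thus, for every linear form $\ell$,
\begin{equation}\label{eq:h3}
\|\ell\|^2\leq2\int\chi^2|\ell|^2d\nu .
\end{equation}

The measure $\nu$ is the volume form of a holomorphic trivialization of $K_{X_f}$. Apply H\"ormander's estimate~\cite[Ch.~VIII, Thm.~6.1]{Dem} to $K_{X_f}\otimes\Oc(1)$, with the Fubini--Study metric. It gives smooth sections $u_1,\dots,u_d$ of $\Oc(1)$ on $X_f$ with
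$$
\bar\partial u_j=x_j\bar\partial\chi,\qquad\sum_j\int|u_j|^2d\nu\leq C\int|d\chi|^2d\nu\lesssim\lambda\delta^2,
$$
where $C$ is an absolute constant. The sections $\ell_j=(1-\chi)x_j+u_j$ are holomorphic, so they are restrictions of linear forms. By~\eqref{eq:h3} and~\eqref{eq:h1}, we have $\sum\|\ell_j\|^2\lesssim\lambda\delta^2$. Hence $\sum|\ell_j|^2\lesssim\lambda\delta^2$ at {\em every} point of $\Sph$. It follows that
$$
\int(1-\chi)^2d\nu=\sum_j\int|\ell_j-u_j|^2d\nu\lesssim\lambda\delta^2\bigl(1+A(f)\bigr).
$$
Adding~\eqref{eq:h2}, we get $|A(f)-\int\phi(f)|\lesssim\lambda\delta^2(1+A(f))$. As $A(f)$ is finite, this implies $A(f)\leq2$, and then the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:hodge}}
For $f\in Z$, the component of $|f|^2$ in $\Hc_0\oplus\Hc_1$ is the constant $1$. So~\eqref{eq:R} and Lemma~\ref{lm:hormander} give
$$A(f)=1+R(f)+Q(f)+\oo(\delta^2).$$
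By Lemma~\ref{lm:stable}, $R+Q=\oo(\delta)$. Hence $\psi=-R-Q+\oo(\delta^2)$. We conclude by Lemma~\ref{lm:stable}~c) and $Q\geq0$.\qed

\section{Lower bound for the volume}\label{sec:proof}
Let $\Ec$ be any invariant Borel set of typical polynomials. We will prove the following, with an error term independent of $\Ec$.

\begin{Proposition}\label{prop:lower}
The integral of $\omega^h$ over the set of smooth $f\in Z$ with $\dist(f,\Ec)<(4/5)^d$ is at least $(1-\oo(1))\,\gamma(\Ec)\,v_d$.
\end{Proposition}

By Lemma~\ref{lm:stable}~b), the points of $\bar Z\cap B(f_0)$ have finite stabilizer, so they lie in $Z$. Consider the invariant open subsets of $Z$
$$
O:=Z\cap\bigcup_{f_0\in\Ec}B(f_0),\qquad E:=\{f\in Z:\ \dist(f,\Ec)<0.65^d\}\subset O .
$$

\subsection{From the Gaussian measure to the symplectic quotient}
\begin{Lemma}\label{lm:E}
$\int_E\theta^h\geq(1-\oo(1))\,\gamma(\Ec)\,v_d$.
\end{Lemma}
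\begin{proof}
Put $b=I/N$, which lies in $[1,2]$. For $f\in B(f_0)$ and $\xi\in\pf$ with $|\xi|\leq0.6^d$, Lemma~\ref{lm:stable}~b) gives $\|\xi f\|^2=(b+\oo(1))|\xi|^2$. Therefore
\begin{equation}\label{eq:KN}
\|e^\xi f\|^2=\|f\|^2+2\tr(\mu(f)\xi)+2(b+\oo(1))|\xi|^2 .
\end{equation}
By (T2), $|\mu(f_0)|\lesssim2^{-d}$. So for $f=f_0$ this function attains its minimum inside the ball $|\xi|\leq0.6^d$, and $\mu(e^\xi f_0)=0$ at the minimum. Thus every $f_0\in\Ec$ can be written as $e^\xi f$, with $|\xi|\leq0.6^d$ and $f$ in
$$E':=\{tf':\ f'\in E,\ |t-1|<0.65^d\}.$$

Lebesgue measure on $V$ is $\SL_d$-invariant. Hence the pullback of $\gamma$ under $(f,\xi)\mapsto e^\xi f$ is
$$
e^{-N(\|e^\xi f\|^2-\|f\|^2)}\,\Delta(f)\,j(\xi)\,d\gamma_0(f)\,d\xi .
$$
Here $\Delta(f)=\det(2\re\langle\xi_af,\xi_{a'}f\rangle)$ is the Jacobian of $\xi\mapsto\mu(e^\xi f)$ at $0$, and $j$ is the Jacobian of the exponential map of $\SL_d/\mathrm{SU}(d)$. In our range, $\Delta=(2b)^\kappa(1+\oo(1))$ and $j=1+\oo(1)$. Integrating in $\xi$ with the help of~\eqref{eq:KN}, we get
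$$
\gamma(\Ec)\leq(1+\oo(1))\,(2b)^\kappa\Bigl(\frac{\pi}{2bN}\Bigr)^{\kappa/2}\gamma_0(E').
$$
By Lemma~\ref{lm:gauss}, the right-hand side is at most $(1+\oo(1))\,v_d^{-1}\int_E\theta^h$.
\end{proof}

\subsection{Transport of the symplectic form}
The manifold $Z$ is cut out by the $d^2$ quadratic equations $\langle T_af,f\rangle=\int a$, where $a$ runs over an orthonormal basis of $\Hc_0\oplus\Hc_1$. By Lemma~\ref{lm:stable}~b), the Gram matrix of their gradients is bounded below by the identity on $O$. So the second fundamental form of $Z\subset V$ satisfies $\|\mathrm{II}\|\lesssim1$ on $O$.

We write $\grad$ and $\Hess$ for the gradient and Hessian on $\Qc$, read on horizontal vectors. Geodesics of $\Qc$ lift to horizontal geodesics of $Z$, so
\begin{equation}\label{eq:hess}
\Hess R(g,g')=\nabla^2R(g,g')+\re\langle\nabla R,\mathrm{II}(g,g')\rangle .
\end{equation}

\begin{Lemma}\label{lm:moser}
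We have $\Hess R=\oo(1)$ on $O$. There is an invariant open set $E_1\subset O$ such that
$$\int_{E_1}(\theta-dd^cR)^h=\int_E\theta^h,$$
and each point of $E_1$ has the form $f_0+p(f_0)+\oo(\delta)$ with $f_0\in\Ec$.
\end{Lemma}
\begin{proof}
Let $f\in Z\cap B(f_0)$. By Lemma~\ref{lm:stable}~b), the projection of $p$ on $\mathfrak{gl}_d\cdot f$ has norm $\lesssim\alpha^2$. The last term of~\eqref{eq:hess} has norm $\lesssim\alpha$. Hence Lemma~\ref{lm:stable}~a) gives
\begin{gather*}
\Hess R=\oo(1),\qquad\grad R=4p+\oo(\delta),\\
\Hess R\,(\grad R)=\oo(\delta),\qquad\Hess R\,(i\grad R)=\oo(\delta).
\end{gather*}

We now use Moser's method~\cite{Moser}. For $0\leq t\leq1$, the form $\theta^{(t)}=\theta-t\,dd^cR$ is K\"ahler on $O$. Its metric is given by the operator $1-tH$, where $H=\frac14(\Hess R-i\circ\Hess R\circ i)$. The vector field
$$
Y_t=\tfrac14(1-tH)^{-1}\grad R
$$
is one quarter of the gradient of $R$ for this metric. So the Lie derivative of $\theta^{(t)}$ along $Y_t$ is $dd^cR$, and the flow of $Y_t$ pulls $\theta^{(t)}$ back to $\theta$.

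By the estimates above, $Y_t=p+\oo(\delta)$ on $Z\cap B(f_0)$. A trajectory starting within $0.65^d$ of $f_0$ therefore has the form $f_0+tp+\oo(\delta)$. It stays in a compact subset of $Z\cap B(f_0)$, so it exists up to time $1$. We let $E_1$ be the image of $E$ at time $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
Let $u(f)=\dist(f,E_1)$, the distance being taken in $V$, and let $\Uc=\{f\in Z:\ u(f)<\delta\}$. By Lemma~\ref{lm:moser}, every $f\in\bar Z$ with $u(f)\leq\delta$ can be written as $f_0+p(f_0)+r$, with $f_0\in\Ec$ and $\|r\|\leq u(f)+\oo(\delta)$. In particular $\Uc$ is relatively compact in $O$, and it lies within $(4/5)^d$ of $\Ec$. By~\eqref{eq:beta},
$$
4\beta_2=1-3\eta,\qquad\text{where }\ \eta:=\frac1{2d+1}.
$$
Proposition~\ref{prop:hodge} therefore gives, on $\Uc\cap\M_d$,
\begin{equation}\label{eq:sandwich}
-(1-3\eta)u^2-\oo(\delta^2)\leq\psi+R\leq\oo(\delta^2).
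\end{equation}
By Section~\ref{sec:BT}, $\psi$ extends to a bounded $\theta$-psh function on $\Uc$. The extension satisfies~\eqref{eq:sandwich}, and $\int_\Uc\theta_\psi^h=\int_{\Uc\cap\M_d}\omega^h$.

The gap $3\eta$ leaves just enough room for the barrier
$$
w:=-R+\eta\delta^2-(1-\eta)u^2 .
$$
We claim that $w$ is $\theta$-psh on $\Uc$. Let $f\in\Uc$, and choose $f_1$ in the closure of $E_1$ with $\|f-f_1\|=u(f)$. Along a horizontal unit speed geodesic through $f$, the function $\|\cdot-f_1\|^2$ has second derivative at most $2+2\delta\|\mathrm{II}\|$ at $f$. Thus, in an orbifold chart of $\Qc$, the function $u^2$ is touched from above at $f$ by a smooth function whose $dd^c$ at $f$ is at most $(1+\oo(1))\theta$. As $u^2$ is continuous and $f$ is arbitrary, $dd^cu^2\leq(1+\oo(1))\theta$ as currents. Hence $\theta_w\geq(\eta-\oo(1))\theta\geq0$, as claimed.

By~\eqref{eq:sandwich}, we have $\psi<w$ on $E_1$, and $\psi-w\geq\eta(2u^2-\delta^2)-\oo(\delta^2)$ on $\Uc$. Therefore
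$$E_1\subset\{\psi<w\}\subset\{u\leq0.9\,\delta\},$$
and the last set is compact in $\Uc$. On the open set $E_1$ we have $\theta_w=\theta-dd^cR$. The comparison principle~\eqref{eq:comparison} and Lemma~\ref{lm:moser} now give
$$
\int_{\Uc\cap\M_d}\omega^h\geq\int_{\{\psi<w\}}\theta_w^h\geq\int_{E_1}(\theta-dd^cR)^h=\int_E\theta^h .
$$
Lemma~\ref{lm:E} completes the proof.\qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:coupling}}
Take for $\Ec$ the set of all typical polynomials. Propositions~\ref{prop:typical} and~\ref{prop:lower}, Theorem~\ref{thm:strict} and Proposition~\ref{prop:upper} give
$$
(1-\oo(1))\,v_d\leq\int_{\M_d}\omega^h<\int_{\M_d}\theta^h\leq(1+\oo(1))\,v_d .
$$
This is Theorem~\ref{thm:main}.

Next, let $F\subset V$ be any closed invariant set, and take for $\Ec$ the set of its typical elements. By Proposition~\ref{prop:lower} and Theorem~\ref{thm:main}, the Weil--Petersson probability of the $(4/5)^d$-neighbourhood of $F$ is at least $\gamma(F)-\oo(1)$. Strassen's theorem~\cite{Strassen} on the metric space $V/\U(d)$ then gives a coupling in which the two orbits are at distance at most $(4/5)^d$ with probability $1-\oo(1)$. Choose measurably a pair of representatives realizing this distance, and apply the same Haar random element of $\U(d)$ to both. This proves Theorem~\ref{thm:coupling}.\qed

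\appendix
\section{A bound for quintic threefolds}
For $d=5$ we have $h=101$, $\kappa=24$ and $I=210$. The invariant $\tr\xi_V^4$ is a linear combination of $\tr\xi^4$ and $|\xi|^4$. It equals $4380$ at $\mathrm{diag}(1,-1,0,0,0)$ and $510000$ at $\mathrm{diag}(4,-1,-1,-1,-1)$. Hence
$$
\tr\xi_V^4=1200\tr\xi^4+495|\xi|^4 .
$$
At a critical point of $\tr\xi^4/|\xi|^4$, the eigenvalues of $\xi$ are roots of a cubic with no quadratic term. This leaves the critical values $7/30$, $1/4$, $1/2$ and $13/20$. So $\tr\xi_V^4\leq1275|\xi|^4$, and Proposition~\ref{prop:upper} applies with $b=85/14$ and $I/2b=294/17$. With Theorem~\ref{thm:strict} we obtain
$$
\int_{\M_5}\omega^{101}<\int_{\M_5}\theta^{101}\leq\frac{288\sqrt5}{(2\pi)^{14}}\Bigl(\frac{14\pi}{85}\Bigr)^{12}\prod_{k=1}^{12}\Bigl(\frac{294}{17}-k\Bigr)^{-1}<1.3\cdot10^{-24}.
$$

\end{document}
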